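\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\overline{\mathbf{C}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\title{Ellipsoidal billiards and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the main results of Dragovi\'c and Radnovi\'c on billiards within an ellipsoid of arbitrary dimension: the winding numbers of a periodic trajectory decrease strictly, their differences are given by the signature of the associated Pell equation, and the frequency map is injective for each type of caustics.
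The classical closure relations are shown to say that the differences of consecutive frequencies are the harmonic measures of $d$ slits.
All three results then follow from the maximum principle.
The theory of extremal polynomials, the Jacobian of the frequency map and approximation by periodic trajectories are not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to derive the basic properties of the winding numbers and frequencies of ellipsoidal billiards from the maximum principle for harmonic functions.
Let $a_1<\dots<a_d$ be the squared semi-axes of the ellipsoid, and $\alpha_1<\dots<\alpha_{d-1}$ the parameters of the caustics of a trajectory.
Cut the complex plane along the real axis from $a_j$ to $\alpha_j$ for each $j<d$, and from $a_d$ to $+\infty$.
If the trajectory is periodic, with winding numbers $m_0,\dots,m_{d-1}$ and $m_d=0$, then $(m_{j-1}-m_j)/m_0$ is the harmonic measure of the $j$-th slit, seen from the origin.
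The winding numbers decrease because harmonic measures are positive.
The frequencies determine the caustics because a group of slits gains harmonic measure when its members are lengthened and the other slits are shortened.

\subsection{From Poncelet polygons to winding numbers}

By the theorem of Poncelet and its generalizations, whether a billiard trajectory within an ellipsoid closes depends only on its caustics.
Algebraic conditions for closure were found by Cayley in the plane, and by Dragovi\'c and Radnovi\'c \cite{DR98} in any dimension.
Casas and Ram\'irez-Ros \cite{CRR11} studied the frequency map and conjectured that the winding numbers always form a strictly decreasing sequence.
Ram\'irez-Ros \cite{RR14} recast the closure conditions as a polynomial identity.
He conjectured that one of the polynomials in it has only real zeros, and that the distribution of these zeros, the signature, determines the winding numbers.

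\subsection{Extremal polynomials and harmonic measure}

These conjectures were proved by Dragovi\'c and Radnovi\'c \cite{DR19}, together with the injectivity of the frequency map.
Their treatment of the winding numbers rests on the Krein--Levin--Nudelman theory \cite{KLN90} and on counting points of alternance.
For injectivity, they use a uniqueness theorem of Peherstorfer and Schiefermayr \cite{PS99} at rational frequencies, show that the Jacobian is invertible by a diagonal dominance argument, and combine the two facts.

Several ideas that we use come from earlier work.
The frequencies are expressed through an equilibrium measure in \cite{DR19} and, in more detail, in \cite{DR21}, where the link with the closure relations comes from the Riemann bilinear relations and the ordering of the frequencies is also noted.
Dragovi\'c and Shramchenko \cite{DS21} pass to harmonic measures with a finite pole and also discuss injectivity.
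The representation of harmonic measures of real slits by hyperelliptic integrals, and their relation to the Pell equation, are classical, see \cite{Wid69,SY92,Sim11}; we prove what we need of them.
The monotone dependence of the measures of intervals on their endpoints was exploited by Totik \cite{Tot09}.
The device of grouping together all slits that are longer in one of two domains appears in the uniqueness proof of Barton and Ward \cite[Section 6]{BW14} for domains bounded by concentric circular arcs.

Our contribution is the direct route from the closure relations to the theorems of \cite{DR19}.
A dimension count replaces the bilinear relations, and one comparison of harmonic functions gives global injectivity, for rational and irrational frequencies alike.

\subsection{Overview of the paper}

In Section \ref{sec:harm} we recall the classical description of the motion and solve the closure relations in terms of harmonic measures.
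This gives the monotonicity of the winding numbers, Theorem \ref{th:monotone}.
In Section \ref{sec:pell} we prove the reality of the zeros and the formula for the signature, Theorem \ref{th:signature}.
Together, these two statements contain Theorem 4.2 and Corollary 4.3 of \cite{DR19}.
In Section \ref{sec:freq}, which is independent of Section \ref{sec:pell}, we prove the injectivity of the frequency map, Theorem \ref{th:injective}; this is Theorem 5.4 of \cite{DR19}.
As an illustration, in Section \ref{sec:low} we recover the uniqueness of the caustics of $(d+1)$-periodic trajectories.

\section{Periodic trajectories and harmonic measures}\label{sec:harm}

\subsection{Caustics. Winding numbers. Frequencies.}\label{sec:setup}

The facts in this subsection are classical; they are collected in \cite[Section 2]{RR14}.
Let $d\ge2$ and $0=a_0<a_1<\dots<a_d$.
We consider the billiard within the ellipsoid $\E=\Q_0$ of the confocal family
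$$
\Q_\lambda\ :\ \frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_d^2}{a_d-\lambda}=1.
$$
The lines of a trajectory all touch the same quadrics $\Q_{\alpha_1},\dots,\Q_{\alpha_{d-1}}$, its \emph{caustics}.
As in \cite{DR19}, we assume that the caustics are \emph{non-degenerate}: the $2d-1$ numbers $a_1,\dots,a_d,\alpha_1,\dots,\alpha_{d-1}$ are distinct.
By \cite{Kno80,Aud94}, the parameters $\alpha=(\alpha_1,\dots,\alpha_{d-1})$ then range over the set
$$
\Lambda=\bigl\{\alpha \bigm| \alpha_1<\dots<\alpha_{d-1},\ \ \alpha_j\in(a_{j-1},a_j)\cup(a_j,a_{j+1})\text{ for all } j\bigr\}.
$$
The signs of the differences $\alpha_j-a_j$ form the \emph{type} of the caustics.
The types label the connected components of $\Lambda$.

Write the $2d-1$ numbers above in increasing order as $b_1<\dots<b_{2d-1}$, and put
$$
b_0=0,\qquad \Pol(x)=(b_1-x)\cdots(b_{2d-1}-x).
$$
The inequalities defining $\Lambda$ give
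\begin{equation}\label{eq:pairs}
\{b_{2j-1},b_{2j}\}=\{a_j,\alpha_j\}\quad (1\le j\le d-1),\qquad b_{2d-1}=a_d.
\end{equation}

The elliptic coordinates $\lambda_0<\dots<\lambda_{d-1}$ of a point are the parameters of the confocal quadrics through it.
Along a trajectory, $\lambda_k$ moves back and forth between $b_{2k}$ and $b_{2k+1}$, turning only at these two values.
For a periodic trajectory, the \emph{winding number} $m_k$ is the number of round trips of $\lambda_k$ in one period.
Since $\lambda_0=0$ exactly at the impacts, $m_0$ is the period $n$.
We always put $m_d=0$.

Let $\Pi$ be the space of real polynomials of degree at most $d-2$.
The winding numbers satisfy the \emph{closure relations} (see \cite{DR04,RR14}):
\begin{equation}\label{eq:closure}
\sum_{k=0}^{d-1}(-1)^k m_k\int_{b_{2k}}^{b_{2k+1}}\frac{r(x)\,dx}{\sqrt{\Pol(x)}}=0
\qquad\text{for all } r\in\Pi.
\end{equation}
Indeed, Jacobi's equations for the motion with unit speed read
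$$
\frac{(-1)^k|\dot\lambda_k|}{\sqrt{\Pol(\lambda_k)}}=\frac{2}{\prod_{i\ne k}(\lambda_i-\lambda_k)}.
$$
Multiply by $r(\lambda_k)$ and sum over $k$.
The right-hand side vanishes by Lagrange interpolation, and integration over a period gives \eqref{eq:closure}.

For any $\alpha\in\Lambda$, we may regard \eqref{eq:closure} as a linear system in real unknowns $m_0,\dots,m_{d-1}$.
It has exactly one solution with $m_0=1$, as Proposition \ref{prop:key} will confirm.
Denote that solution by $(f_0,\dots,f_{d-1})$ and put $f_d=0$.
The \emph{frequency map} is
$$
F(\alpha)=(f_1,\dots,f_{d-1}).
$$
Up to a factor $2$, this is the definition of \cite{CRR11}.
It agrees with that of \cite{DR19}, see Remark \ref{rem:equilibrium}.

\subsection{Harmonic measures of the slits}

On the Riemann sphere $\Sph$, consider the $d$ disjoint slits
$$
E_j=[b_{2j-1},b_{2j}]\quad(1\le j\le d-1),\qquad E_d=[a_d,+\infty].
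$$
Let $E$ be their union and $\Omega=\Sph\setminus E$.
Note that $0\in\Omega$.

If $K$ is a non-empty closed proper subset of the circle $\R\cup\{\infty\}$, then $\Sph\setminus K$ is connected, and the maximum principle takes the following form.
\emph{A function which is continuous on $\Sph$, harmonic off $K$ and non-negative on $K$ is either identically zero or strictly positive off $K$.}
In particular, a function continuous on $\Sph$ and harmonic off $K$ is determined by its values on $K$.

The polynomial $\Pol$ has a holomorphic square root in $\Omega$, namely the product of principal branches
$$
y(x)=\sqrt{b_1-x}\cdots\sqrt{b_{2d-1}-x}.
$$
To see this, note that exactly $2k$ factors change sign across the interval $(b_{2k},b_{2k+1})$, so the product extends across it, and $y=(-1)^k\sqrt{\Pol}$ there.
Thus $y$ is real on $\Omega\cap\R$.
Inside the slits an odd number of factors are imaginary, so the boundary values of $y$ are purely imaginary.

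\begin{lemma}\label{lemma:h}
There are functions $h_1,\dots,h_d$, continuous on $\Sph$ and harmonic in $\Omega$, such that $h_j=1$ on $E_j$ and $h_j=0$ on the other slits.
Moreover, there are polynomials $r_1,\dots,r_d$ spanning $\Pi$ such that
\begin{equation}\label{eq:increment}
h_j(b_{2k+1})-h_j(b_{2k})=(-1)^k\int_{b_{2k}}^{b_{2k+1}}\frac{r_j(x)\,dx}{\sqrt{\Pol(x)}},
\qquad 0\le k\le d-1.
\end{equation}
\end{lemma}

\begin{proof}
For $(c,r)\in\R\times\Pi$, define
$$
u(z)=u(\bar z)=c+\re\int_0^z\frac{r(x)\,dx}{y(x)},\qquad \im z\ge0,
$$
integrating in the upper half-plane.
The integrand is $O(|x-b_i|^{-1/2})$ at $b_i$ and $O(|x|^{-3/2})$ at infinity, so $u$ is continuous on $\Sph$.
The integrand is real on $\Omega\cap\R$, so by reflection $u$ is locally the real part of a primitive of $r/y$ throughout $\Omega$, and is harmonic there.
The integrand is imaginary along the slits, so $u$ is constant on each of them.
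We obtain a linear map
$$
\R\times\Pi\to\R^d,\qquad (c,r)\mapsto(u|_{E_1},\dots,u|_{E_d}).
$$
If $u=0$ on $E$, then $u\equiv0$ by the maximum principle.
Then $c=u(0)=0$, and $r=0$ because $u'=r/\sqrt{\Pol}$ on $(0,b_1)$.
So the map is injective.
Both spaces have dimension $d$, hence it is bijective.
The preimages of the standard basis vectors form a basis of $\R\times\Pi$, and they give the required $h_j$ and $r_j$.
\end{proof}

The function $h_j$ is the \emph{harmonic measure} of $E_j$.
By the maximum principle,
\begin{equation}\label{eq:positive}
h_j>0\ \text{ in }\Omega,\qquad h_1+\dots+h_d\equiv1.
\end{equation}

\begin{proposition}\label{prop:key}
Real numbers $m_0,\dots,m_{d-1}$, with $m_d=0$, satisfy \eqref{eq:closure} if and only if
\begin{equation}\label{eq:key}
m_{j-1}-m_j=m_0\,h_j(0),\qquad 1\le j\le d.
\end{equation}
In particular, the unique solution with $m_0=1$ is $f_j=h_{j+1}(0)+\dots+h_d(0)$.
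\end{proposition}

\begin{proof}
It is enough to test \eqref{eq:closure} on $r_1,\dots,r_d$.
We have $b_0=0$, $b_{2k}\in E_k$ for $k\ge1$, and $b_{2k+1}\in E_{k+1}$.
So, by \eqref{eq:increment}, the left-hand side of \eqref{eq:closure} for $r=r_j$ equals
$$
\sum_{k=0}^{d-1}m_k\bigl(h_j(b_{2k+1})-h_j(b_{2k})\bigr)=m_{j-1}-m_j-m_0h_j(0).
$$
The last assertion follows since the numbers $h_j(0)$ add up to $1$.
\end{proof}

From \eqref{eq:positive} and \eqref{eq:key} we get at once:

\begin{theorem}\label{th:monotone}
The winding numbers of a periodic trajectory with non-degenerate caustics satisfy
$$
m_0>m_1>\dots>m_{d-1}>0.
$$
More generally, $1>f_1>\dots>f_{d-1}>0$ for every $\alpha\in\Lambda$.
\end{theorem}

\section{Winding numbers and the Pell equation}\label{sec:pell}

Put $c_i=1/b_i$ for $1\le i\le 2d-1$, and $c_{2d}=0$.
The inversion $s=1/x$ maps $E_j$ onto $[c_{2j},c_{2j-1}]$.
The \emph{Pell equation} associated with the caustics is the following equation for real polynomials $\hat p$, $\hat q$:
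\begin{equation}\label{eq:pell}
\hat p^{\,2}(s)-\hat\Pol(s)\,\hat q^{\,2}(s)=1,
\qquad
\hat\Pol(s)=\prod_{i=1}^{2d}(s-c_i).
\end{equation}
The generalized Cayley condition, in its polynomial form \cite[Section 4]{RR14}, shows that for an $n$-periodic trajectory there is a solution with $\deg\hat p=n$ and $\deg\hat q=n-d$.\footnote{In \cite{RR14} the condition is written as $S^2\hat\Pol=P\,(P-P(0))$, where $P(0)\neq0$ and $\deg P$ is the period in elliptic coordinates, which is $n$ or $n/2$. Take $\hat p=2P/P(0)-1$ and $\hat q=2S/P(0)$. In the second case, replace $(\hat p,\hat q)$ by $(2\hat p^{\,2}-1,2\hat p\hat q)$.}
The \emph{signature} of the trajectory is $(\tau_1,\dots,\tau_d)$, where $\tau_j$ is the number of zeros of $\hat q$ in $(c_{2j},c_{2j-1})$.
The Cayley condition serves only to define the signature: the next statement applies to any solution, and assumes nothing about its zeros.

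\begin{proposition}\label{prop:pell}
Let real polynomials $\hat p$, $\hat q$ satisfy \eqref{eq:pell}, with $N=\deg\hat p\ge1$.
Then all zeros of $\hat q$ are simple and lie in the open intervals $(c_{2j},c_{2j-1})$.
The number $\tau_j$ of those in the $j$-th interval satisfies
$$
\tau_j+1=N h_j(0).
$$
\end{proposition}

\begin{proof}
The rational function $R(x)=\hat p(1/x)$ has degree $N$, and its only pole is $x=0$.
We first show that
\begin{equation}\label{eq:preimage}
R^{-1}\bigl([-1,1]\bigr)=E.
\end{equation}
Since $\hat\Pol\le0$ on each $[c_{2j},c_{2j-1}]$, equation \eqref{eq:pell} gives $R(E)\subset[-1,1]$.
Since $\hat\Pol(1/x)=x^{-2d}\Pol(x)/\Pol(0)$, the same equation can be written in $\Omega$ as
$$
(R+V)(R-V)=1,\qquad V(x)=\frac{y(x)\,\hat q(1/x)}{y(0)\,x^d}.
$$
The two factors add up to $2R$, so one of them has a pole at $0$.
The other one, $w$, is then holomorphic in $\Omega$, with $w(0)=0$ and $w+1/w=2R$.
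Now, $w+1/w\in[-2,2]$ exactly when $|w|=1$.
Hence $|w(x)|\to1$ as $x$ approaches $E$, and $|w|<1$ in $\Omega$ by the maximum modulus principle.
So $R$ takes no value from $[-1,1]$ in $\Omega$, which proves \eqref{eq:preimage}.

Consequently, all zeros of $\hat p^{\,2}-1=\hat\Pol\hat q^{\,2}$ lie in the intervals $[c_{2j},c_{2j-1}]$.
A zero of $\hat p\mp1$ of multiplicity $k$ splits into $k$ distinct zeros of $\hat p-t$ when $t\in(-1,1)$ is close to $\pm1$.
These are real by \eqref{eq:preimage}, and $\hat p$ is locally strictly monotone on either side of the original zero, so $k\le2$.
Therefore the zeros of $\hat q$ are simple and different from all $c_i$.

To count them, fix $j$ and put
$$
H(t)=\sum_{R(x)=t}h_j(x),\qquad t\in\Sph,
$$
where the $N$ solutions are taken with multiplicities.
This function is continuous on $\Sph$.
It is harmonic off $[-1,1]$: near a non-critical value it is a sum of compositions of $h_j$ with holomorphic branches of $R^{-1}$, and the finitely many critical values are removable by continuity.
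For $t\in[-1,1]$, by \eqref{eq:preimage}, $H(t)$ is the number of solutions that lie in $E_j$.
Being continuous and integer-valued on $[-1,1]$, the function $H$ is constant there, and so on all of $\Sph$ by the maximum principle.
Finally, $H(1)+H(-1)$ counts the zeros of $\hat\Pol\hat q^{\,2}$ in $[c_{2j},c_{2j-1}]$ with multiplicities, so
$$
2+2\tau_j=H(1)+H(-1)=2H(\infty)=2Nh_j(0).
$$
\end{proof}

\begin{theorem}\label{th:signature}
For a periodic trajectory with non-degenerate caustics, all zeros of $\hat q$ are real and simple, and
$$
m_{j-1}=m_j+\tau_j+1,\qquad 1\le j\le d.
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:pell} with $N=n=m_0$, and compare with \eqref{eq:key}.
\end{proof}

\begin{remark}
In the statement of \cite[Theorem 4.2]{DR19} the indices of the winding numbers are shifted by one.
The indexing above is the one used in the proof and in the examples there.
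Taking for $N$ the period in elliptic coordinates, we get the same formula for the elliptic winding numbers $Nm_j/m_0$, which is the setting of \cite{RR14}.
\end{remark}

\section{Injectivity of the frequency map}\label{sec:freq}

\begin{theorem}\label{th:injective}
The restriction of the frequency map to any connected component of $\Lambda$ is injective.
\end{theorem}

\begin{proof}
Let $\alpha\ne\alpha^*$ be of the same type, and mark with a star all objects belonging to $\alpha^*$.
By \eqref{eq:pairs}, for $j<d$ the slits $E_j$ and $E_j^*$ start at the same point $a_j$ and run in the same direction, so one of them contains the other.
Also, $E_d=E_d^*$.
Exchanging $\alpha$ and $\alpha^*$ if necessary, we may assume that the set
$$
J=\{\,j\mid E_j\subsetneq E_j^*\,\}
$$
is not empty.
For $j\notin J$ we have $E_j^*\subset E_j$.
Put
$$
u=\sum_{j\in J}h_j,\qquad u^*=\sum_{j\in J}h_j^*.
$$
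Both functions take values in $[0,1]$.
The difference $u^*-u$ is continuous on $\Sph$ and harmonic off $E\cup E^*$.
It is non-negative on $E\cup E^*$, because:
\begin{itemize}
\item for $j\in J$, we have $u^*=1$ on $E_j\cup E_j^*=E_j^*$;
\item for $j\notin J$, we have $u=0$ on $E_j\cup E_j^*=E_j$.
\end{itemize}
It is not identically zero.
Indeed, since $d\notin J$, \eqref{eq:positive} shows that $u=1$ only on $\bigcup_{j\in J}E_j$, while $u^*=1$ on the strictly larger set $\bigcup_{j\in J}E_j^*$.
The maximum principle now gives $u^*(0)>u(0)$.
By Proposition \ref{prop:key}, this means
\begin{equation}\label{eq:compare}
\sum_{j\in J}(f_{j-1}^*-f_j^*)>\sum_{j\in J}(f_{j-1}-f_j),
\end{equation}
so $F(\alpha^*)\ne F(\alpha)$.
\end{proof}

\begin{remark}\label{rem:equilibrium}
In \cite{DR19}, the components of the frequency map are defined as the sums $\sum_{k>j}\mu([c_{2k},c_{2k-1}])$ for $j=d-1,\dots,0$, where $\mu$ is the equilibrium measure of the union of these $d$ intervals.
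The equilibrium measure of a compact set of positive capacity is the harmonic measure at infinity of the unbounded component of its complement \cite[Section 4.3]{Ran95}.
After the inversion $s=1/x$, this reads $\mu([c_{2k},c_{2k-1}])=h_k(0)$.
By Proposition \ref{prop:key}, the map of \cite{DR19} is thus $(f_{d-1},\dots,f_1,1)$, and Theorem \ref{th:injective} applies to it.
\end{remark}

The next statement, \cite[Theorem 5.3]{DR19}, was a step towards injectivity there.
Here it is a consequence.

\begin{corollary}\label{cor:unique}
Within a given ellipsoid, the non-degenerate caustics of a periodic trajectory are determined by their type together with the winding numbers, or together with the signature.
\end{corollary}

\begin{proof}
The signature determines the winding numbers by Theorem \ref{th:signature}, and these determine the frequencies $f_j=m_j/m_0$.
Now apply Theorem \ref{th:injective}.
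\end{proof}

\begin{corollary}
For $d=2$, the rotation number $\rho=f_1/2$ is a strictly increasing function of $\alpha_1$ on $(0,a_1)$, and a strictly decreasing one on $(a_1,a_2)$.
\end{corollary}

\begin{proof}
Here $J=\{1\}$, and \eqref{eq:compare} says that $1-f_1$ grows strictly when $\alpha_1$ moves away from $a_1$.
\end{proof}

\section{Trajectories of the lowest period}\label{sec:low}

We conclude by recovering one more result of \cite{DR19}.
The equality $\lambda_k=a_i$ marks a crossing of the hyperplane $x_i=0$, and a closed trajectory has an even number of such crossings.
So $m_k$ is even whenever $b_{2k}$ or $b_{2k+1}$ is one of $a_1,\dots,a_d$.
The idea of combining this parity rule with monotonicity is from \cite{CRR11}.

\begin{corollary}
A periodic trajectory with non-degenerate caustics has period at least $d+1$.
For a given ellipsoid, at most one set of non-degenerate caustics gives period $d+1$.
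Its winding numbers are $(d+1,d,\dots,2)$, and its signature is $(0,\dots,0,1)$.
\end{corollary}

\begin{proof}
Since $b_{2d-1}=a_d$, the number $m_{d-1}$ is even.
By Theorem \ref{th:monotone}, $m_0\ge d+1$, with equality only if $m_k=d+1-k$ for all $k<d$.
Suppose that equality holds.
The signature is then given by Theorem \ref{th:signature}.
For $1\le j\le d-1$, exactly one of $m_{j-1}$, $m_j$ is odd.
By the parity rule and \eqref{eq:pairs}, $\alpha_j=b_{2j-1}<a_j$ in the first case, and $\alpha_j=b_{2j}>a_j$ in the second.
Thus the type is determined as well, and Corollary \ref{cor:unique} applies.
\end{proof}

\begin{example}
For $d=3$, a $4$-periodic trajectory with non-degenerate caustics has winding numbers $(4,3,2)$, and $a_1<\alpha_1<\alpha_2<a_2$.
Its caustics are the only pair of $1$-sheeted hyperboloids for which the slits $[a_1,\alpha_1]$, $[\alpha_2,a_2]$, $[a_3,+\infty]$ have harmonic measures $\frac14$, $\frac14$, $\frac12$ at the origin.
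\end{example}

\begin{thebibliography}{KLN90}

\bibitem[Aud94]{Aud94}
M.~Audin, \emph{Courbes alg\'ebriques et syst\`emes int\'egrables: g\'eod\'esiques des quadriques}, Exposition. Math. \textbf{12} (1994), 193--226.

\bibitem[BW14]{BW14}
A.~Barton and L.~A.~Ward, \emph{A new class of harmonic measure distribution functions}, J. Geom. Anal. \textbf{24} (2014); arXiv:1204.1635.

\bibitem[CRR11]{CRR11}
P.~S.~Casas and R.~Ram\'irez-Ros, \emph{The frequency map for billiards inside ellipsoids}, SIAM J. Appl. Dyn. Syst. \textbf{10} (2011), 278--324; arXiv:1004.5499.

\bibitem[DR98]{DR98}
V.~Dragovi\'c and M.~Radnovi\'c, \emph{Conditions of Cayley's type for ellipsoidal billiard}, J. Math. Phys. \textbf{39} (1998), 355--362.

\bibitem[DR04]{DR04}
V.~Dragovi\'c and M.~Radnovi\'c, \emph{Cayley-type conditions for billiards within $k$ quadrics in $\R^d$}, J. Phys. A \textbf{37} (2004), 1269--1276.

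\bibitem[DR19]{DR19}
V.~Dragovi\'c and M.~Radnovi\'c, \emph{Periodic ellipsoidal billiard trajectories and extremal polynomials}, Comm. Math. Phys. \textbf{372} (2019), 183--211. Statements are cited from arXiv:1804.02515.

\bibitem[DR21]{DR21}
V.~Dragovi\'c and M.~Radnovi\'c, \emph{Resonance of ellipsoidal billiard trajectories and extremal rational functions}, arXiv:2111.10000.

\bibitem[DS21]{DS21}
V.~Dragovi\'c and V.~Shramchenko, \emph{Isoharmonic deformations and constrained Schlesinger systems}, arXiv:2112.04110.

\bibitem[Kn\"o80]{Kno80}
H.~Kn\"orrer, \emph{Geodesics on the ellipsoid}, Invent. Math. \textbf{59} (1980), 119--143.

\bibitem[KLN90]{KLN90}
M.~G.~Krein, B.~Ya.~Levin, and A.~A.~Nudelman, \emph{On special representations of polynomials that are positive on a system of closed intervals, and some applications}, in: Functional Analysis, Optimization, and Mathematical Economics, Oxford Univ. Press, 1990, 56--114.

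\bibitem[PS99]{PS99}
F.~Peherstorfer and K.~Schiefermayr, \emph{Description of extremal polynomials on several intervals and their computation. I, II}, Acta Math. Hungar. \textbf{83} (1999).

\bibitem[RR14]{RR14}
R.~Ram\'irez-Ros, \emph{On Cayley conditions for billiards inside ellipsoids}, Nonlinearity \textbf{27} (2014), 1003--1028. Sections are cited from arXiv:1211.6557.

\bibitem[Ran95]{Ran95}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem[Sim11]{Sim11}
B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton Univ. Press, 2011.

\bibitem[SY92]{SY92}
M.~L.~Sodin and P.~M.~Yuditskii, \emph{Functions that deviate least from zero on closed subsets of the real axis}, Algebra i Analiz \textbf{4} (1992), no.~2, 1--61.

\bibitem[Tot09]{Tot09}
V.~Totik, \emph{Chebyshev constants and the inheritance problem}, J. Approx. Theory \textbf{160} (2009), 187--201.

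\bibitem[Wid69]{Wid69}
H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

\end{document}
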